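# The one-loop holomorphic OPE of celestial gluons and soft currents in $\mathcal N=4$ Yang-Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-loop OPEs of conformally soft gluons have so far been obtained by adding antiholomorphic descendants to the real collinear limit. We show that this does not reproduce the holomorphic collinear limit. We compute that limit in $\mathcal N=4$ super Yang-Mills theory for any number of legs, in every helicity sector, and exactly in $\bar z_{12}$. The splitting function comes to depend on the two neighbouring legs, and a two-particle operator appears, integrated over a null triangle. From this OPE we obtain closed formulas for the action of the whole tower of logarithmic soft currents. We also find the first one-loop correction to the OPE of two infrared-subtracted soft currents. With the new terms, the leading soft limit commutes with the collinear limit.

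## 1 Introduction

In celestial holography, amplitudes are read as correlators on the celestial sphere, and collinear limits define their OPEs [1]. At tree-level, the poles of a gluon operator at $\Delta=1,0,-1,\dots$ define a tower of soft currents which generate the $\mathcal S$-algebra [2]. This algebra comes from the *holomorphic* collinear limit, $z_{12}\to0$ at fixed $\bar z_{12}$. All orders in $\bar z_{12}$ are needed, and at tree-level they are supplied by the descendants of one primary.

The one-loop OPE in the real collinear limit was found in [3]. Krishna [4], and Bhardwaj and Yelleshpur Srikant [5], completed it to an OPE block by adding descendants, and defined new soft currents from its double and triple poles. In [5] this block is taken as the holomorphic limit, and the OPEs of the currents are extracted from it. The authors observe that the resulting OPE disagrees with the collinear limit of the one-loop soft theorem.

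There are signs that the block is not the whole answer. Costello and Paquette [6] showed that associativity forces two-particle operators into the one-loop OPE of self-dual Yang-Mills theory, and suggested that these might be visible only in form factors. In planar $\mathcal N=4$ theory, the holomorphic limit of the hexagon is the non-trivial double-scaling limit of the Wilson loop OPE [7]. Most recently, Alday and Strominger [8] argued that loop corrections to the holomorphic pole of an infrared-subtracted amplitude resum to a positive power of $z_{12}$ at finite coupling. To our knowledge, the corrections themselves have not been found for general amplitudes.

Here we determine them at one loop, for all amplitudes of $\mathcal N=4$ super Yang-Mills theory. Section 2 states the limit and the corresponding OPE. Section 3 derives it from the box expansion and checks it at six points. Section 4 extracts the hard-soft and soft-soft OPEs, and Section 5 compares them with the soft theorem. Section 6 discusses the scope of the results. Two appendices contain the technical steps.

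## 2 One-loop OPEs in $\mathcal N=4$ Yang-Mills theory

We work with colour-ordered superamplitudes $A_n=A_n^{(0)}+aA_n^{(1)}$ in $4-2\epsilon$ dimensions, where $a=\frac{g^2N_c}{8\pi^2}(4\pi e^{-\gamma_E})^\epsilon$. They are expanded through $O(\epsilon^0)$ before any limit is taken. The spinors are
$$\lambda_i=(1,z_i),\quad \tilde\lambda_i=\omega_i(1,\bar z_i),\quad \langle ij\rangle=z_{ij},\quad [ij]=-\omega_i\omega_j\bar z_{ij},\quad s_{ij}=\langle ij\rangle[ji].\tag{2.1}$$
A leg is an insertion of the on-shell superfield $\Phi(z,\tilde\lambda,\eta)$, and the positive helicity gluon operator is $\mathcal O_\Delta=\int d\omega\,\omega^{\Delta-2}\Phi|_{\eta=0}$.

Dual points are defined by $p_i=x_i-x_{i+1}$, and $y_{ij}=-(x_i-x_j)^2/\mu^2$. We work in split signature, in the region where $y_{ij}>0$ for non-adjacent points. Other regions follow by analytic continuation.

Let $\tilde\lambda_P=\tilde\lambda_1+\tilde\lambda_2$ and $\eta_P=\eta_1+\eta_2$, and let $A_{n-1}$ be the amplitude with legs $P,3,\dots,n$. Its dual points are $x_1,x_3,\dots,x_n$. The two tree-level factorizations are
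$$A_n^{(0)}\to\frac{A^{(0)}_{n-1}}{\langle12\rangle}\qquad\text{as }\lambda_1,\lambda_2\to\lambda,\tag{2.2}$$
$$A_n^{(0)}\to-\frac{\delta^4\big((1-\tau)\eta_1-\tau\eta_2\big)}{\tau(1-\tau)[12]}\,A^{(0)}_{n-1}\qquad\text{as }\tilde\lambda_1\to\tau\tilde\lambda_P .\tag{2.3}$$
Here $\lambda_P=\lambda$ in (2.2), and $\lambda_P=\tau\lambda_1+(1-\tau)\lambda_2$ in (2.3).

### 2.1 The holomorphic collinear limit

At $z_{12}=0$ the points $x_1,x_2,x_3$ lie in the null plane $x(\rho)=x_1-\lambda\rho$, where $\rho$ is a dotted spinor. They are the vertices of the triangle
$$\triangle:\quad\rho=\alpha\tilde\lambda_1+\beta\tilde\lambda_2,\qquad0\le\beta\le\alpha\le1,\qquad d^2\rho=[12]\,d\alpha\wedge d\beta .$$
Put $\rho'=\tilde\lambda_P-\rho$. Replace legs 1 and 2 of the tree amplitude by a collinear pair, and sum over its states:
$$K(\rho)=\lim_{z'\to z}\int d^4\eta\;A_n^{(0)}\big((z,\rho,\eta),(z',\rho',\eta_P-\eta),3,\dots,n\big).\tag{2.4}$$
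The limit exists because the residue in (2.2) is independent of $\eta$. This is the matrix element of a normal-ordered product $\int d^4\eta:\!\Phi\Phi\!:$. We remove its pole at $[\rho\rho']=0$ with two eikonal factors:
$$\mathcal N(\rho)=K(\rho)+\frac1{[\rho\rho']}\left(\frac{[nP]}{[n\rho]}+\frac{[P3]}{[\rho'3]}\right)A^{(0)}_{n-1}.\tag{2.5}$$
Finally, define $t_1=s_{n1}/s_{nP}$, $t_2=s_{23}/s_{P3}$ and
$$G(t_1,t_2)=\hat c_\Gamma\Big[-\frac{(y_{13}t_1t_2)^{-\epsilon}}{\epsilon^2}+\log t_1\log t_2-\mathrm{Li}_2(1-t_1)-\mathrm{Li}_2(1-t_2)\Big],\tag{2.6}$$
where $\hat c_\Gamma=\frac{e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)}{2\Gamma(1-2\epsilon)}=\frac12+O(\epsilon^2)$.

Our main result is the following. *For all $n\ge5$, all external states and generic fixed $\bar z_{12}$,*
$$\boxed{\;\langle12\rangle A_n^{(1)}=A^{(1)}_{n-1}+G(t_1,t_2)\,A^{(0)}_{n-1}-\frac12\int_\triangle d^2\rho\;\mathcal N(\rho)+O(z_{12}\log^2z_{12}).\;}\tag{2.7}$$

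As $\bar z_{12}\to0$ the triangle collapses, and $(t_1,t_2)\to(t,1-t)$ with $t=\omega_1/(\omega_1+\omega_2)$. The dilogarithms then combine to give the known splitting function [9],
$$G(t,1-t)=\hat c_\Gamma\Big[-\epsilon^{-2}\big(y_{13}t(1-t)\big)^{-\epsilon}+2\log t\log(1-t)-\tfrac{\pi^2}6\Big].$$
The block of [4, 5] uses $G(t,1-t)$ at finite $\bar z_{12}$ and has no integral term. It differs from (2.7) already at first order in $\bar z_{12}$.

### 2.2 The OPE

Take $\eta_1=\eta_2=0$ and write $\bar z_t=\bar z_2+t\bar z_{12}$. Let $\mathcal N_\Delta(\xi;\bar z,\bar z')$ be the transform $\int d\omega\,\omega^{\Delta-1}\mathcal N$ at $\rho=\xi\omega(1,\bar z)$ and $\rho'=(1-\xi)\omega(1,\bar z')$.

In the triangle term, change variables by
$$\alpha\omega_1=t\xi\omega,\quad \beta\omega_2=(1-t)\xi\omega,\quad (1-\alpha)\omega_1=t'(1-\xi)\omega,\quad (1-\beta)\omega_2=(1-t')(1-\xi)\omega .$$
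Then $\omega_1\omega_2\,d\omega_1d\omega_2\,d\alpha\,d\beta=\omega^3\xi(1-\xi)\,d\omega\,d\xi\,dt\,dt'$, and $\beta\le\alpha$ becomes $t'\le t$. With $T=\xi t+(1-\xi)t'$, the Mellin transform of (2.7) is
$$\begin{aligned}\mathcal O_{\Delta_1}\mathcal O_{\Delta_2}\sim{}&\frac1{z_{12}}\int_0^1dt\,t^{\Delta_1-2}(1-t)^{\Delta_2-2}\,\big[1+aG(t_1,t_2)\big]\,\mathcal O_{\Delta_1+\Delta_2-1}(z_2,\bar z_t)\\&+\frac a2\frac{\bar z_{12}}{z_{12}}\int_0^1\!dt\int_0^t\!dt'\!\int_0^1\!d\xi\;\xi(1-\xi)\,T^{\Delta_1-2}(1-T)^{\Delta_2-2}\,\mathcal N_{\Delta_1+\Delta_2}(\xi;\bar z_t,\bar z_{t'}).\end{aligned}\tag{2.8}$$
In the first line,
$$t_1=\frac{t\,\bar z_{n1}}{\bar z_n-\bar z_t},\qquad t_2=\frac{(1-t)\bar z_{23}}{\bar z_t-\bar z_3},\qquad y_{13}=-\frac{\omega^2t(1-t)z_{12}\bar z_{12}}{\mu^2},$$
and the factor $\omega^{-2\epsilon}$ acts by shifting the dimension of $\mathcal O$.

The second line of (2.8) starts with spinless two-particle operators of dimension $\Delta_1+\Delta_2$. They enter at the same order as the first descendant of $\mathcal O$. This is why conformal invariance of the block does not determine the OPE.

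Non-adjacent legs have no pole at $\langle ij\rangle=0$. Indeed, the ratio function is dual conformal invariant, and the MHV loop factor depends only on the $y_{ij}$. Hence (2.7) also fixes the singularity of the full-colour amplitude. In the colour decomposition of [10], $K$ is accompanied by $f^{ace}f^{bde}$, as is the bilinear of [6].

## 3 The collinear limit from the box expansion

### 3.1 The box expansion

A box is labelled by four cyclically ordered dual points. Its two leading singularities $f^\pm$ are products of four tree amplitudes on the two solutions of the quadruple cut, divided by a Jacobian $J$ [11]. We normalize them so that the non-zero MHV ones equal the tree amplitude. These are the cuts with $\overline{\rm MHV}$ three-point vertices at two opposite corners. In any helicity sector, let $\hat f=f-A^{(0)}$ on those cuts and $\hat f=f$ on all others.

Let $M_n$ be the one-loop MHV amplitude divided by the tree. Bourjaily, Caron-Huot and Trnka showed ([12], eqs. (2.9) and (3.12)) that
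$$\mathcal R_n\equiv A_n^{(1)}-M_nA_n^{(0)}=\frac12\sum_{\rm boxes}(\hat f^++\hat f^-)\,F .\tag{3.1}$$
Here $F$ is the four-mass box function, with each vanishing $y_{i,i+1}$ replaced by a small regulator. For a box $(b,c,i,j)$ with $y_{bc}$ small, one has $J=y_{bi}y_{cj}-y_{ci}y_{bj}$ and
$$F(b,c,i,j)=-\mathrm{Li}_2(1-v)-\tfrac12\log u\log v,\qquad u=\frac{y_{bc}y_{ij}}{y_{bi}y_{cj}},\quad v=\frac{y_{ci}y_{bj}}{y_{bi}y_{cj}}.\tag{3.2}$$

We write this as an integral along the edge from $x_b$ to $x_c$. With $L_i=(1-\tau)y_{bi}+\tau y_{ci}$,
$$F(b,c,i,j)=-\frac12\int_{\tau=0}^1d\log\frac{L_j}{L_i}\;\log\frac{L_iL_j}{\tau(1-\tau)\,y_{bc}y_{ij}}.\tag{3.3}$$
To verify this, set $\sigma=\tau y_{ci}/((1-\tau)y_{bi})$. The integral becomes
$$\int_0^\infty d\log\frac{v+\sigma}{1+\sigma}\,\log\frac{(1+\sigma)(v+\sigma)}{u\sigma}.$$
The factor $1/u$ gives $\log u\log v$. The factors $1+\sigma$ and $(v+\sigma)/\sigma$ are exchanged by $\sigma\to v/\sigma$, and each gives $\mathrm{Li}_2(1-v)$.

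### 3.2 The two-particle amplitude

On the null plane, the functions
$$L_j(\rho)=-(x(\rho)-x_j)^2/\mu^2\quad(4\le j\le n),\qquad E(\rho)=[\rho\rho']=[\rho P]$$
are affine in $\rho$. On each edge of $\triangle$, $L_j$ agrees with the function used in (3.3).

Consider the box $(1,3,i,j)$ of $A_{n-1}$. One of its two cut solutions lies in the null plane. Call that leading singularity $f_{ij}$, and the other $f'_{ij}$. All sums below run over $4\le i<j\le n$. We prove in Appendix A that
$$K\,d^2\rho=\sum f_{ij}\;d\log\frac{L_i}E\wedge d\log\frac{L_j}E .\tag{3.4}$$

On the line $E=0$ we have $\rho=\tau\tilde\lambda_P$, $d^2\rho=dE\wedge d\tau$ and $L_n/L_4\propto\tau/(1-\tau)$. By (2.3), near this line
$$K\,d^2\rho\to-A^{(0)}_{n-1}\,d\log E\wedge d\log(L_n/L_4).$$
Comparing poles with (3.4) gives, for arbitrary numbers $h_i$,
$$\sum f_{ij}(h_j-h_i)=A^{(0)}_{n-1}(h_n-h_4),\qquad\sum\hat f_{ij}(h_j-h_i)=0,\tag{3.5}$$
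where $\hat f_{ij}=f_{ij}-\delta_{j,i+1}A^{(0)}_{n-1}$. These are integrand-level infrared equations of the kind found in [12]. By parity, they also hold for $f'_{ij}$.

Equation (3.5) has two consequences. First, the logarithm of a regulator multiplies $\sum(\hat f_{ij}+\hat f'_{ij})\log v$ in (3.1), and $\log v$ has the form $h_j-h_i$. So (3.1) is independent of each regulator separately.

Second, the Schouten identity shows that the subtraction in (2.5) is $A^{(0)}_{n-1}\,d\log E\wedge d\log(L_n/L_4)$. By (3.5), it cancels all terms containing $d\log E$ in (3.4). Therefore
$$\int_\triangle d^2\rho\,\mathcal N=\sum f_{ij}T_{ij},\qquad T_{ij}=\int_\triangle d\log L_i\wedge d\log L_j .\tag{3.6}$$
These integrals converge. The $L_j$ are positive on $\triangle$, except that $L_n$ vanishes at $x_1$ and $L_4$ at $x_3$.

### 3.3 Taking the limit

The limits of the box coefficients of $A_n$ are derived in Appendix A. They are as follows.

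| Box | $\lim\langle12\rangle(f^++f^-)$ |
|---|---|
| without $x_2$, and not containing both $x_1$ and $x_3$ | coefficient of the same box in $A_{n-1}$ |
| $(1,3,i,j)$ | $f'_{ij}$ |
| $(1,2,i,j)$ and $(2,3,i,j)$ | $f_{ij}$ |
| $(1,2,3,4)$ and $(n,1,2,3)$ | $A^{(0)}_{n-1}$ |
| all others | $0$ |

The hatted coefficients obey the same table, except that the fourth row vanishes. Corrections to the table are $O(z_{12})$, and the box functions grow at most like $\log^2z_{12}$.

In $\mathcal R_{n-1}$, choose the regulator of leg $P$ to be $y_{13}$, and keep the other regulators as in $\mathcal R_n$. The first row and the $f'_{ij}$ terms then cancel in the difference:
$$\langle12\rangle\mathcal R_n-\mathcal R_{n-1}\to\frac12\sum\hat f_{ij}\big[F(1,2,i,j)+F(2,3,i,j)-F(1,3,i,j)\big].$$
By (3.3), the bracket is an integral around the boundary of $\triangle$. It has three parts.

- The term with $\log y_{ij}$ is the integral of an exact form, and vanishes.
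- The terms with $\log(\tau(1-\tau)y_{bc})$ have the form $h_j-h_i$, and drop out by (3.5).
- The remaining term is $-\frac12\oint\log(L_iL_j)\,d\log(L_j/L_i)$, which equals $-T_{ij}$ by Stokes' theorem.

The regulators keep every $L_j$ positive on $\triangle$, and they can be removed in $T_{ij}$. We conclude that
$$\langle12\rangle\mathcal R_n\to\mathcal R_{n-1}-\frac12\sum\hat f_{ij}T_{ij}.\tag{3.7}$$
Appendix B treats the MHV factor in dimensional regularization, with the result
$$M_n\to M_{n-1}+G(t_1,t_2)-\frac12\sum_{j=4}^{n-1}T_{j,j+1}.\tag{3.8}$$
Multiply (3.8) by $A^{(0)}_{n-1}$, add (3.7), and use (3.6). This proves (2.7).

### 3.4 A check at six points

For the six-point NMHV amplitude, $\mathcal R_5=0$ and $\hat f_{46}=-\hat f_{45}=-\hat f_{56}=A_5^{(0)}$. Define
$$u_2=\frac{y_{24}y_{15}}{y_{25}y_{14}},\qquad u_3=\frac{y_{26}y_{35}}{y_{25}y_{36}}.$$
Use coordinates $(X,Y)$ proportional to $(L_4/L_5,L_6/L_5)$, scaled so that the triangle has vertices $(1,0)$, $(u_2,u_3)$ and $(0,1)$. Then $T_{45}+T_{56}-T_{46}=-\oint\log X\,d\log Y$, and (3.7) gives
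$$\langle12\rangle\mathcal R_6\to\tfrac12A_5^{(0)}\Big[\log u_2\log u_3+\mathrm{Li}_2(1-u_2)+\mathrm{Li}_2(1-u_3)-\tfrac{\pi^2}6\Big].\tag{3.9}$$

We compare this with the known ratio function [13]. In the limit, the cross-ratio $u_1\propto y_{13}$ vanishes. Only two five-brackets survive, and both tend to the five-point one. Their coefficients are $\frac12V(u_1,u_2,u_3)$ and $\frac12V(u_2,u_3,u_1)$, where
$$V(u_1,u_2,u_3)=\tfrac12\Big[-\log u_1\log u_3+\log(u_1u_3)\log u_2+\sum_i\mathrm{Li}_2(1-u_i)-\tfrac{\pi^2}3\Big].$$
Their sum reproduces (3.9), including its sign and normalization.

The bracket in (3.9) vanishes in the real collinear limit $u_2+u_3=1$, but not in general. So no helicity-independent infrared subtraction can remove the new term from the OPE.

## 4 OPEs of conformally soft operators at one-loop

As in [4, 5], let $R^{(k,m)}$ be the coefficient of $(\Delta-k)^{-m}$ in $\mathcal O_\Delta$. Equivalently,
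$$\Phi|_{\eta=0}\simeq\sum_{k\le1}\omega^{1-k}\Big[R^{(k,1)}-\log\omega\,R^{(k,2)}+\tfrac12\log^2\omega\,R^{(k,3)}\Big].$$
We obtain their OPEs by expanding (2.7) at small energy.

### 4.1 Hard-soft OPEs

Set $\eta_1=0$ and keep leg 2 hard. We will show that the limit of $\langle12\rangle A_n$ has the form
$$X_1-\log\omega_1\,X_2+\tfrac12\log^2\omega_1\,X_3,$$
with each $X_m$ analytic at $\omega_1=0$. Then
$$R^{(k,m)}(z_1,\bar z_1)\,\Phi_2\sim\frac1{z_{12}}\times\big(\text{coefficient of }\omega_1^{1-k}\text{ in }X_m\big).\tag{4.1}$$

The $(n-1)$-point data are analytic in $\omega_1$, and so are the $T_{ij}$ with $j\neq n$. For $T_{in}$, integrate along rays from $x_1$, on which $L_n$ scales linearly:
$$T_{in}=\int_{x_2}^{x_3}\log\frac{L_i}{y_{1i}}\;d\log\frac{L_n}{L_i-y_{1i}}=-\log t_1\,\log\frac{L_i(x_*)}{y_{1i}}+\text{analytic}.\tag{4.2}$$
Here $x_*$ is the zero of $L_n$ on the line through $x_2$ and $x_3$. It approaches the endpoint $x_2$ as $\omega_1\to0$. The line $L_n=0$ is $\rho=w\tilde\lambda_n$, and $x_*$ lies at
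$$w_*=\frac{[12]}{[n2]}=\frac{\omega_1\bar z_{12}}{\omega_n\bar z_{n2}}.$$

Let $A(w)$ be $A^{(0)}_{n-1}$ under the BCFW shift
$$\lambda_n\to\lambda_n+w\lambda,\qquad\tilde\lambda_P\to\tilde\lambda_P-w\tilde\lambda_n,\qquad\eta_P\to\eta_P-w\eta_n .$$
Apply (2.3) to the legs $n$ and $\rho$ in (2.4), with $w=(1-\tau)/\tau$. This gives $K\to-A(w)/(w[n\rho])$ near $L_n=0$. There $d^2\rho=dw\wedge d[n\rho]$, so the residue of $\mathcal N d^2\rho$ on this line is
$$\sum_{i<n}f_{in}\,d\log L_i=-\big[A(w)-A(0)\big]\frac{dw}w .\tag{4.3}$$
Integrating from $0$ to $w_*$ sums the logarithmic terms of (4.2).

It remains to expand $G$. We use $\mathrm{Li}_2(1-t_1)=-\log t_1\log(1-t_1)+\text{analytic}$, together with
$$y_{13}t_1=\omega_1^2\,Y\,(1-t_1),\qquad Y=-\frac{z_{12}\bar z_{12}}{\mu^2}\,\frac{\bar z_{n1}}{\bar z_{n2}} .$$
Collecting terms,
$$X_3=-2a\,A^{(0)}_{n-1},\tag{4.4}$$
$$\begin{aligned}X_2={}&a\Big[\log Y-\frac1\epsilon-\frac12\log\Big(1+\frac{s_{n1}}{s_{n2}}\Big)-\frac12\log\Big(1+\frac{s_{13}}{s_{23}}\Big)\Big]A^{(0)}_{n-1}\\&+\frac a2\int_0^{w_*}\frac{dw}w\,\big[A(w)-A(0)\big].\end{aligned}\tag{4.5}$$
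The remainder $X_1$ is given by (2.7) and (3.6).

Thus $R^{(k,3)}$ acts as $-2a$ times the tree-level current, in agreement with [5]. The OPEs of $R^{(k,2)}$ and $R^{(k,1)}$ are modified.

Since $w_*=O(\omega_1)$, every $R^{(k,2)}$ acts as a differential operator on the lower-point tree amplitude. This operator involves only leg 2 and the two neighbours, and it is the same in every helicity sector. The logarithmic term at subleading soft order was studied away from the collinear limit in [14]. Equation (4.5) gives its collinear pole at every soft order.

### 4.2 Soft-soft OPEs

For two soft gluons we use the infrared-finite amplitude $H_n=A_n^{(0)}+a\mathcal R_n$. To this order it is the hard amplitude of [8]. The subtracted form of (4.3) is
$$\sum_{i<n}\hat f_{in}\,d\log L_i=-B_n(w)\frac{dw}w,\qquad B_n(w)=A(w)-\frac{A(0)}{1+w\langle n{-}1\,\lambda\rangle/\langle n{-}1\,n\rangle}.\tag{4.6}$$
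Let $B_3$ be the mirror image of $B_n$, built from the shift of legs $3$ and $P$.

Take $n\ge6$ and $\eta_1=\eta_2=0$, and scale $\tilde\lambda_1$ and $\tilde\lambda_2$ by $\delta$. The OPE of the currents $k$ and $l$ is contained in the terms of order $\delta^{2-k-l}$. The contributions to (3.7) behave as follows.

- For $(i,j)\ne(4,n)$, $f_{ij}$ tends to a generic point of a triple cut of the $(n-2)$-point amplitude. Hence $\hat f_{ij}=O(1)$.
- $\hat f_{4n}$ is the residue of (4.3) at $L_4=0$, where $w=O(\delta)$. By (2.3) it is $O(\delta^2)$, while $T_{4n}=O(1)$.
- For $4<i<j<n$, $T_{ij}=O(\delta^2)$.
- For $4<i<n$, $d\log L_i$ is constant on $\triangle$ at leading order, and only its restriction to $L_n=0$ matters. With $w=\alpha w_*$ one finds $\int_\triangle dw\wedge d\log L_n=-w_*\log t_1$. Hence $T_{in}=-w_*\log t_1\,\partial_w\log L_i|_{w=0}+O(\delta^2)$.

We sum the last contributions with (4.6), in which the $i=4$ term is $O(\delta)$ at $w=0$. The terms $T_{4j}$ follow by reflection. The result is
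$$\langle12\rangle H_n\to H_{n-1}-\frac a2\left[\frac{[12]}{[n2]}\,B_n'(0)\log t_1+\frac{[21]}{[31]}\,B_3'(0)\log t_2\right]+O(\delta^2).\tag{4.7}$$

The OPE of two leading currents, $k=l=1$, is therefore uncorrected in every helicity sector. The first correction appears at $k+l=1$, and it does not vanish in general. In the NMHV sector, the five-brackets containing the soft momentum twistor are $O(\delta^2)$. So $B_n'(0)$ tends to a multiple of $\mathcal Z_{n-1}\cdot\partial/\partial\mathcal Z_n$ acting on the $(n-2)$-point tree ratio function, which is non-zero for $n\ge7$.

The correction in (4.7) is not polynomial in $\omega_1$ and $\omega_2$. Its expansions for $\omega_1\ll\omega_2$ and for $\omega_2\ll\omega_1$ give the two consecutive soft limits, and they differ. Thus the order dependence noticed in [5] persists in the complete OPE, even after the MHV amplitude is divided out.

## 5 Soft theorems and OPEs

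The leading one-loop soft theorem is [15]
$$A_n^{(1)}\to\frac{\langle n2\rangle}{\langle n1\rangle\langle12\rangle}\left[A^{(1)}_{n-1}-\frac{\hat c_\Gamma}{\epsilon^2}\frac{\pi\epsilon}{\sin\pi\epsilon}\Big(-\frac{s_{n1}s_{12}}{\mu^2s_{n2}}\Big)^{-\epsilon}A^{(0)}_{n-1}\right].$$
Taking its holomorphic collinear limit gives
$$\langle12\rangle A_n^{(1)}\to A^{(1)}_{n-1}-\hat c_\Gamma\Big[\frac{(\omega_1^2Y)^{-\epsilon}}{\epsilon^2}+\frac{\pi^2}6\Big]A^{(0)}_{n-1}.\tag{5.1}$$

Now take the limits in the opposite order, by sending $\omega_1\to0$ in (2.7). The triangle has area $O(\omega_1)$, and each $T_{ij}$ is at most $O(\omega_1\log\omega_1)$. Also $t_1\to0$, $t_2\to1$ and $y_{13}t_1t_2\to\omega_1^2Y$. So (2.6) gives exactly (5.1), and the two limits commute at finite $\bar z_{12}$.

The descendant block yields (5.1) without the factor $\bar z_{n1}/\bar z_{n2}$ in $Y$. This missing factor accounts for the disagreement reported in [5].

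## 6 Discussion

Equation (2.7) joins two pictures of the loop-level OPE. It contains the logarithms of [3–5] and a two-particle operator of the type found in [6]. It shows that the latter is visible in ordinary $\mathcal N=4$ amplitudes.

Our results are compatible with [8], whose argument concerns finite coupling. Equations (3.7) and (4.7) show that the hard amplitude does not obey the tree-level OPE order by order. They give the leading correction, which any such resummation must reproduce.

The results are limited to one loop and to maximal supersymmetry. We have shown that the soft and collinear limits commute only at leading soft order. The Mellin transforms are taken under the limit, as is customary, and we have not tested associativity. We expect a similar triangle term in other gauge theories, but triangle and bubble integrals must then be included. The term $K$ involves the next helicity sector under an integral, as does the $\bar Q$ equation [16]. That equation may offer a route to higher loops.

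## A Leading singularities in the collinear limit

**The form of $K$.** Write the tree amplitude as the MHV prefactor times a ratio function $\mathcal P_n$ of momentum supertwistors [17], with $x_i$ the line $(\mathcal Z_{i-1}\mathcal Z_i)$. The denominators of $\mathcal P_n$ are the brackets $\langle i{-}1\,i\,j{-}1\,j\rangle$, each to at most the first power.

For the pair in (2.4), set $\mathcal Z_2=\mathcal Z_1+\zeta\mathcal X$ with $\zeta=z'-z$. The bosonic part of $\mathcal X$ is affine in $\rho$, and its fermionic part is affine in $\eta$. By (2.2),
$$\mathcal P_n=\mathcal P_{n-1}+\zeta\,Q(\mathcal X)+O(\zeta^2),$$
where $Q$ is homogeneous of degree one. The only denominators that depend on $\mathcal X$ at leading order are $\langle1\,2\,j{-}1\,j\rangle\propto\zeta L_j$ and $\langle n123\rangle\propto\zeta E$. Thus $Q$ is a polynomial divided by $E\prod_jL_j$.

The prefactor has a simple pole in $\zeta$. Its $O(\zeta)$ corrections, and those of the other twistors, are at most linear in $\eta$. Hence only $Q$ survives the $\eta$ integral, which lowers its degree to $-3$. It follows that
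$$K=\frac{N(\rho)}{E\prod_{j=4}^nL_j},\qquad \deg N\le n-5 .$$

The lines $L_j=0$ and $E=0$ are the sides of the polygon $Z_3\dots Z_n$ projected from $Z_1$, so no three of them meet. The $\binom{n-3}2$ products $\prod_{l\ne i,j}L_l$ are linearly independent, as one sees by evaluating them at the intersection points. They therefore form a basis for the polynomials of degree at most $n-5$. This gives (3.4) with some coefficients $c_{ij}$ in place of $f_{ij}$.

**Cuts in the null plane.** Let $\rho_*$ be the point $L_i=L_j=0$, and write $dL_i\wedge dL_j=\kappa\,d^2\rho$. At $\rho_*$, $K$ factorizes into a product $\Pi$ of three trees. So $c_{ij}=\Pi/\kappa$, up to a universal constant.

Let $(b,c)$ be an edge of $\triangle$ with endpoints $\rho_b$ and $\rho_c$. Consider the box $(b,c,i,j)$ on the solution whose massless corner is an $\overline{\rm MHV}$ vertex. In the limit this solution is $\rho_*$. The vertex is $[\rho_*-\rho_b,\rho_c-\rho_*]$ times a delta function conserving $\eta$. Since $L_i$ and $L_j$ are affine and vanish at $\rho_*$,
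$$J=\kappa\,[\rho_b-\rho_*,\rho_c-\rho_*].$$
The vertex divided by $J$ is thus $-1/\kappa$ for all three edges.

For the edge $(1,3)$ of $A_{n-1}$, the other three corners give $\Pi$. For the edge $(1,2)$ of $A_n$, a loop leg with spinor $\lambda_1$ is adjacent to leg 2 at the next corner. By (2.2), the other corners then give $\Pi/\langle12\rangle$. The edge $(2,3)$ is the mirror image. Hence these two leading singularities tend to $f_{ij}/\langle12\rangle$.

This also shows that $c_{ij}$ is a universal multiple of $f_{ij}$. In the MHV sector $f_{ij}=\delta_{j,i+1}A^{(0)}_{n-1}$, and the residue at $E=0$ computed in Section 3.2 fixes the multiple to be one. This proves (3.4).

**The remaining cuts.** There are four cases.

1. *The box contains neither $x_2$ nor both of $x_1,x_3$.* Legs 1 and 2 share a corner with another external leg, and (2.2) gives the first row of the table.

2. *The box is $(1,3,i,j)$.* Legs 1 and 2 lie on a four-point corner. On the solution tending to $\rho_*$, all square brackets of this corner stay non-zero, so its conjugate Parke–Taylor form shows that it has no pole. On the other solution, (2.2) reduces it to an MHV three-point vertex. This gives $f'_{ij}$.

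3. *The box contains $x_2$ but not $x_3$.* Exclude the solution treated above. Then either $x_1$ is not cut, or the loop line lies in the plane through $x_2$ and $Z_n$. In both cases the loop line stays fixed when $\mathcal Z_1$ or $\mathcal Z_2$ slides along $x_2$. The corner containing leg 2 is independent of the position of $\mathcal Z_1$. The other corners and $J$ are independent of the position of $\mathcal Z_2$. So there is no pole at $\mathcal Z_1=\mathcal Z_2$. Boxes containing $x_2$ but not $x_1$ follow by reflection.

4. *The box is $(1,2,3,j)$.* Its leading singularities are the BCFW terms for the two shifts of legs 1 and 2 [11]. Take the one with $\lambda_2$ shifted. In the limit, the shifted dual point is the zero of $L_j$ on the line through $x_2$ and $x_3$. For $j\ne4$ this is a generic point of that line, and both subamplitudes stay finite. For $j=4$ the term is the inverse soft factor $\langle13\rangle/(\langle12\rangle\langle23\rangle)$ times a shifted $(n-1)$-point tree, and it tends to $A^{(0)}_{n-1}/\langle12\rangle$. By reflection, the other solution contributes only for $j=n$.

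This completes the table of Section 3.3.

## B The MHV amplitude

The MHV factor is $M_n=\hat c_\Gamma\sum F_\epsilon$, summed over unordered pairs of non-adjacent edges $(b,c)$ and $(i,j)$ [9]. In the form given in [18],
$$F_\epsilon=-\frac{y_{bi}^{-\epsilon}+y_{cj}^{-\epsilon}-y_{ci}^{-\epsilon}-y_{bj}^{-\epsilon}}{\epsilon^2}+W,\qquad W=\int_0^1\!d\tau\!\int_0^1\!d\sigma\,\frac{\partial_\tau\partial_\sigma y}{y}.$$
Here $y(\tau,\sigma)$ interpolates bilinearly between the four invariants. Terms whose invariant vanishes identically are dropped.

First fix an edge $(j,j+1)$ with $4\le j\le n-1$. It is paired with $(1,2)$ and $(2,3)$ in $M_n$, and with $(1,3)$ in $M_{n-1}$. The terms proportional to $\epsilon^{-2}$ cancel in the difference. After the $\sigma$ integral, the three functions $W$ combine into
$$\oint_{\partial\triangle}\log\frac{L_{j+1}}{L_j}\;d\log(L_{j+1}-L_j)=-T_{j,j+1},$$
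by Stokes' theorem. The one-form is regular at $L_{j+1}=L_j$.

Three other pairs contribute. The pair $(1,2),(3,4)$ is a one-mass box, with
$$W=\mathrm{Li}_2\Big(1-\frac{y_{14}}{y_{13}}\Big)+\mathrm{Li}_2\Big(1-\frac{y_{14}}{y_{24}}\Big)+\frac12\log^2\frac{y_{13}}{y_{24}}+\frac{\pi^2}6 .$$
As $y_{13}\to0$ with $t_2=y_{24}/y_{14}$, this tends to $-\mathrm{Li}_2(1-t_2)-\log t_2\log(y_{13}/y_{14})$. Including the pole terms,
$$F_\epsilon\to-\frac{(y_{13}t_2)^{-\epsilon}}{\epsilon^2}-\mathrm{Li}_2(1-t_2).$$
The pair $(n,1),(2,3)$ gives the same expression with $t_1$ in place of $t_2$.

The pair $(n,1),(3,4)$ occurs in both amplitudes. Its $W$ is continuous at $y_{13}=0$, so it contributes only $+y_{13}^{-\epsilon}/\epsilon^2$. This is a discontinuity function in the sense of [19].

Finally,
$$t_1^{-\epsilon}+t_2^{-\epsilon}-1=(t_1t_2)^{-\epsilon}-\epsilon^2\log t_1\log t_2+O(\epsilon^3).$$
So these three contributions sum to $G/\hat c_\Gamma$, which proves (3.8).
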